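\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\pp}{{\bf P}}
\newcommand{\dual}{\check{\bf P}^2}
\newcommand{\cc}{{\bf C}}
\newcommand{\oo}{{\mathcal O}}
\newcommand{\ff}{{\mathcal F}}
\newcommand{\ra}{\rightarrow}
\newcommand{\mult}{{\rm mult}}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\pf}[1]{\medskip\noindent{\bf Proof of #1}\quad}
\newcommand{\done}{\hfill$\Box$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\setcounter{section}{-1}
\title{Singular Seshadri curves and convex foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In this paper we determine how small the Seshadri constant at a very general
point of a surface can be when it is explained neither by a fibration nor by a
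cubic surface.

\begin{definition}
Let $L$ be a big and nef line bundle on a smooth projective surface $X$, and
let $\eta\in X$ be a very general point. Put
$$
\epsilon(\eta,L)=\inf_{C\ni\eta}\frac{L\cdot C}{\mult_\eta(C)},
\qquad
\sigma(L)=\frac{\epsilon(\eta,L)}{\sqrt{L^2}},
$$
where $C$ ranges over integral curves. A curve achieving the infimum is called
a Seshadri curve.
\end{definition}

One always has $\sigma(L)\le 1$, and a Seshadri curve exists when
$\sigma(L)<1$. Nakamaye \cite{N} proved that if $\sigma(L)$ is small then the
Seshadri curves are the fibres of a morphism to a curve. By Hwang and Keum
\cite{HK} and Szemberg and Tutaj-Gasi\'nska \cite{ST} it suffices that
$\sigma(L)^2<3/4$, and the tangent plane sections of a cubic surface show that
$3/4$ cannot be increased. Syzdek and Szemberg \cite{SS} raised the constant to
$7/9$ once the cubic is set aside; see also \cite[Theorem 2.1]{BS}. The value
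$7/9$ would require a rational surface carrying, at a general point, a curve of
arithmetic genus three and self--intersection seven with a triple point. Whether
such a surface exists is left open in \cite[\S 7]{primer}.

We settle this question. Such surfaces exist, there are exactly four up to
blowing up, and on none of them is the curve ample. To include the
degenerations and blow--ups of the cubic, call $C\subset X$ a {\em tangent
section} if it is the pull--back of a singular anticanonical curve under a
birational morphism onto a weak del Pezzo surface of degree three.

\begin{theorem}
Let $L$ be big and nef on a smooth projective surface $X$. Suppose that $L$ has
a Seshadri curve at $\eta$ which is neither a fibre of a morphism to a curve nor
a tangent section. Then
$$
\sigma(L)^2\ \ge\ \frac79 .
$$
\begin{enumerate}
\item[(a)] Equality holds exactly when $L$ is numerically a positive multiple of
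$\psi^*C_0$, where $\psi:X\ra X_0$ is a birational morphism and $(X_0,C_0)$ is
one of four pairs. Each $X_0$ is a blow--up of $\pp^2$ at nine points, possibly
infinitely near, and $C_0=4H-E_1-\cdots-E_9$.
\item[(b)] Equality never holds when $L$ is ample.
\item[(c)] The constant is nevertheless optimal for ample line bundles: on one
fixed surface there are ample $L_k$ satisfying the hypothesis with
$\sigma(L_k)^2\ra 7/9$.
\end{enumerate}
\label{t}
\end{theorem}

The source of all these constants is Xu's inequality \cite{X}, which refines
one of Ein and Lazarsfeld \cite{EL}: an integral curve with multiplicity
$m\ge2$ at $\eta$ satisfies
$$
C^2\ \ge\ m^2-m+1 .
$$
We call $C$ {\em extremal} when equality holds. Theorem \ref{t} comes from a
description of the extremal curves.

Recall from \cite{MP} that a foliation of the plane is {\em convex} if its
leaves, other than lines, have no inflection points. Let $\ff$ be a foliation
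of degree $m$ on the dual plane $\dual$. Its Gauss map sends the line dual to a
general point $x\in\pp^2$ onto a curve of degree $m+1$ with multiplicity $m$ at
$x$. Let $X_\ff$ be obtained from $\pp^2$ by blowing up all base points of this
family of curves, including the infinitely near ones, and let
$C_x\subset X_\ff$ be the strict transform.

\begin{theorem}
\begin{enumerate}
\item[(a)] If $\ff$ is convex of degree $m\ge 2$, then $C_\eta\subset X_\ff$ is
extremal. In particular Xu's inequality is sharp for every $m\ge2$.
\item[(b)] Conversely, let $C\subset X$ be extremal of multiplicity $m$, where
$m=3$, $m=4$ or $m\ge9$. Then there are a convex foliation $\ff$ of degree $m$
and a birational morphism $X\ra X_\ff$ under which $C$ is the pull--back of one
of the curves $C_x$.
\end{enumerate}
\label{main}
\end{theorem}

We have not been able to decide whether (b) holds for $5\le m\le 8$. These
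values play no role in Theorem \ref{t} or in the following consequence.

\begin{corollary}
Let $L$ be big and nef with $\sigma(L)^2<21/25$. Then every Seshadri curve at
$\eta$ is a fibre, a tangent section, or the pull--back of a curve
$C_x\subset X_\ff$ with $\ff$ convex of degree three or four.
\label{cor}
\end{corollary}

The main tool is differentiation of the equation of a moving curve with respect
to its singular point, as in \cite{EL,X,EKL}. For an extremal curve this
identifies the normalization with the line of tangent directions at $\eta$.
Comparing this identification with the jets of $|K_X+C|$ at $\eta$ produces a
plane model of $X$. Comparing it with projection from $\eta$ then produces the
foliation.

When the base points are distinct, the plane curves which appear are known:
for $m\ge3$ they are ``unexpected curves'' in the sense of Cook, Harbourne,
Migliore and Nagel \cite{CHMN}. Their parametrization by a vector field tangent
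to the dual line arrangement is due to \cite{FV,CHMN}. The quartic used for
Theorem \ref{t}(c) was found by Di Gennaro, Ilardi and Vall\`es \cite{DIV}, and
Farnik, Galuppi, Sodomaco and Trok \cite{FGST} proved that it is the only
unexpected quartic through distinct points. What is new here is the converse,
which starts from an arbitrary surface, and the application to Seshadri
constants. The number four in Theorem \ref{t} comes from the classification of
convex cubic foliations by Bedrouni and Mar\'{\i}n \cite{BM1,BM2}.

\bigskip
\noindent
{\bf Notation and Conventions}

\begin{itemize}
\item We work over $\cc$. Numerical equivalence is written $\equiv$.
\item A point is very general if it avoids a countable union of proper closed
subsets.
\item For $x\in\pp^2$, the line in $\dual$ formed by the lines through $x$ is
$\check x$.
\item On a blow--up of $\pp^2$, $H$ is the pull--back of a line and the $E_i$
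are the total transforms of the exceptional curves.
\end{itemize}

\section{The Triple Point Case}

We begin with what is known about moving singular curves. Knutsen, Syzdek and
Szemberg \cite[Theorem 2.1]{KSS} prove the following. In a two--dimensional
family of integral curves, each with a marked point of multiplicity $m\ge2$,
the general member $C$ satisfies
\begin{equation}
C^2\ \ge\ m(m-1)+\gamma ,
\label{kss}
\end{equation}
where $\gamma$ is the gonality of its normalization. If equality holds, the
marked point is an ordinary $m$--fold point and $C$ is smooth elsewhere.

Pointed integral curves of given multiplicity on $X$ form countably many
families. So a curve $C$ with multiplicity $m\ge2$ at $\eta$ belongs to a family
whose marked points fill a dense subset of $X$. If $C^2<m^2$, two distinct
members cannot have the same marked point. We may therefore write the family as
$\{C_x\}_{x\in U}$ with $U\subset X$ Zariski open, and $C=C_\eta$ is a very
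general member.

Suppose now that $C$ is extremal. By (\ref{kss}), after shrinking $U$, each
$C_x$ is rational and its only singularity is an ordinary $m$--fold point at
$x$. Any two of these rational curves meet, so $X$ is a rational surface. In
particular ${\rm Pic}(X)$ is countable, and we may assume that $\eta$ is not a
base point of any non--empty complete linear series. Put $A=K_X+C$. Since
$p_g(X)=q(X)=0$, adjunction gives
\begin{equation}
h^0(X,A)=p_a(C)=\binom m2,\qquad K_X\cdot C=-3,\qquad A\cdot C=m^2-m-2 .
\label{num}
\end{equation}

Call $(X,C)$ {\em minimal} if no $(-1)$--curve is disjoint from $C$. Such
curves are disjoint from every $C_x$, and contracting them leads to a minimal
pair. If $(X,C)$ is minimal then $A$ is nef. Indeed $A$ is effective and $C$ is
nef, so an integral curve $G$ with $A\cdot G<0$ has $G^2<0$ and $K_X\cdot G<0$.
It is thus a $(-1)$--curve, and $A\cdot G<0$ forces $C\cdot G=0$.

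\begin{lemma}
Let $L$ be big and nef with $\sigma(L)^2<7/8$, and let $C$ be a Seshadri curve
with multiplicity $m$ at $\eta$. If $m=1$, then $C$ is a fibre of a morphism to
a curve. If $m\ge2$, then $C$ is extremal and
$$
\sigma(L)^2\ \ge\ \frac{m^2-m+1}{m^2},
$$
with equality exactly when $L$ is numerically proportional to $C$. If $m=2$,
then $C$ is a tangent section.
\label{red}
\end{lemma}

\pf{Lemma \ref{red}}
The Hodge index theorem gives $C^2\le m^2\sigma(L)^2$, with equality exactly
when $L$ and $C$ are proportional. If $m=1$ then $C$ moves in a covering family
and $C^2=0$, so $C$ is a fibre. If $m\ge 2$ then
$$
C^2<\tfrac78m^2\le m^2-m+2,
$$
the last inequality being $(m-4)^2\ge0$. By (\ref{kss}) the curve is extremal.
Finally let $m=2$ and pass to a minimal pair. Then $A$ is nef and $A\cdot C=0$,
so $A\equiv0$. Hence $C$ is anticanonical, and $-K_X$ is nef with $K_X^2=3$.
\done

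For the next three results let $C$ be extremal. Let $\pi:Y\ra X$ be the
blow--up of $\eta$, with exceptional curve $E=\pp(T_\eta X)$. The strict
transform $\tC\simeq\pp^1$ meets $E$ transversally in points
$p_1,\dots,p_m$. Put
$$
\Gamma=\tC+E=\pi^*C-(m-1)E .
$$
Then
$$
\Gamma\cdot\tC=1,\qquad \Gamma\cdot E=m-1,\qquad \Gamma^2=m,\qquad
K_Y+\Gamma=\pi^*A-(m-2)E ,
$$
and $\Gamma$ is big and nef.

The curves $C_x$ are linearly equivalent. For $x$ near $\eta$ choose equations
$s_x\in H^0(X,\oo(C))$ depending holomorphically on $x$. For $v\in T_\eta X$ let
$\partial_vs\in H^0(X,\oo(C))$ be the derivative of $x\mapsto s_x$ at $\eta$ in
the direction $v$.

\begin{lemma}
For $v\neq0$, the derivative $\partial_vs$ defines a section of
$\oo_Y(\Gamma)$ with exactly one zero $y(v)$ on $\tC$. The resulting map
$y:E\ra\tC$ is an isomorphism, and $y(p_i)=p_i$ for all $i$.
\label{diff}
\end{lemma}

\pf{Lemma \ref{diff}}
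In local coordinates $z$ centred at $\eta$ we have
$s_x(z)=f_x(z-x)+O(|z-x|^{m+1})$, where $f_x$ is a binary form of degree $m$.
Write $f=f_\eta$. Then $\partial_vs$ vanishes to order at least $m-1$ at
$\eta$, and its term of degree $m-1$ is $z\mapsto -df_z(v)$.

Let $p_i=[v_i]$. Since $v_i$ is a simple root of $f$, the linear form
$df_{v_i}$ is non--zero, and by Euler's identity its kernel is $\cc v_i$. Thus
$\partial_vs$, as a section of $\oo_Y(\Gamma)$, vanishes at $p_i$ if and only if
$v\in\cc v_i$. As $m\ge2$, the linear map
$$
T_\eta X\ra H^0(\tC,\oo(\Gamma))=H^0(\pp^1,\oo(1))
$$
is injective, hence bijective, and the lemma follows.
\done

\begin{lemma}
\begin{enumerate}
\item[(a)] Every $(m-2)$--jet at $\eta$ is the jet of exactly one section of
$A$.
\item[(b)] Restriction to $E$ identifies $H^0(Y,K_Y+\Gamma)$ with the binary
forms of degree $m-2$, and $|K_Y+\Gamma|$ has no base point on $\Gamma$. The
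rational map $\Phi$ defined by this series satisfies $\Phi(y(v))=\Phi(v)$ for
all $v\in E$.
\end{enumerate}
\label{jets}
\end{lemma}

\pf{Lemma \ref{jets}}
A section of $K_Y+\Gamma$ is a $2$--form with logarithmic poles along $\Gamma$.
Its residues $\alpha$ on $E$ and $\beta$ on $\tC$ have at most simple poles at
the $p_i$, with opposite residues there. By Lemma \ref{diff} the form
$\alpha+y^*\beta$ on $E\simeq\pp^1$ is holomorphic, so
\begin{equation}
y^*\beta=-\alpha .
\label{res}
\end{equation}
If $\alpha=0$ then $\beta=0$, and the $2$--form is holomorphic, hence zero. So
no non--zero section of $A$ vanishes to order $m-1$ at $\eta$. The space of
$(m-2)$--jets has dimension $\binom m2$, and (a) follows from (\ref{num}). The
first claim of (b) follows from (a), and the other two then follow from
(\ref{res}).
\done

Lemmas \ref{diff} and \ref{jets} hold, with the same proofs, at every point of
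$U$. The next result reduces the classification to finding a pencil on $Y$.

\begin{proposition}
Let $C$ be extremal with $m\ge3$ and $(X,C)$ minimal. Suppose that $Y$ carries a
pencil without fixed components whose class $F$ satisfies
$$
F^2=0,\qquad F\cdot E=1,\qquad F\cdot\tC\le1 .
$$
Then $X=X_\ff$ for a convex foliation $\ff$ of degree $m$, and the $C_x$ are the
curves associated with $\ff$.
\label{plane}
\end{proposition}

Before proving this we set up the foliations. A foliation $\ff$ of degree
$m\ge2$ on $\dual$ is given by a form $\sum a_i\,du_i$, where $a_0,a_1,a_2$ are
homogeneous of degree $m+1$, have no common factor, and satisfy
$\sum u_ia_i=0$. Equivalently it is given by its Gauss map
$$
g=(a_0:a_1:a_2):\dual\dashrightarrow\pp^2 ,
$$
a rational map which assigns to a general line $\ell\subset\pp^2$ a point
$g(\ell)\in\ell$. A curve contracted by $g$ to a point $p$ lies in $\check p$.
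So the contracted curves are exactly the invariant lines of $\ff$.

Suppose that $\check x$ avoids the finitely many common zeros of the $a_i$. Then
$g|_{\check x}$ is non--constant and is inverted by projection from $x$. It is
therefore birational onto a curve $\overline C_x$ of degree $m+1$ with
multiplicity $m$ at $x$. By B\'ezout's theorem $\overline C_x$ is smooth away
from $x$. Since $x\in\overline C_x$, the map $g$ is dominant.

In affine coordinates $(t,w)$ on $\dual$ in which the leaves satisfy
$w'=P(t,w)$, the Gauss map is $(P,\,w-tP)$. Its Jacobian is $P_t+PP_w=w''$.
Thus $\ff$ is convex if and only if the ramification divisor of $g$ is supported
on invariant lines.

\begin{lemma}
The family $\{\overline C_x\}$ has at most $3m$ base points, counting the
infinitely near ones. It has exactly $3m$ if and only if $\ff$ is convex.
\label{fol}
\end{lemma}

\pf{Lemma \ref{fol}}
Let $\varphi:X'\ra\pp^2$ be obtained by $b$ successive blow--ups of base points,
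and let $C'_x$ be the strict transform of a general $\overline C_x$. Each centre
is a smooth point of the curve, so $C'_x=(m+1)H-E_1-\cdots-E_b$. Let $R$ and
$R'$ be the ramification divisors in $\dual$ of $g$ and of
$g'=\varphi^{-1}\circ g$. They are effective, and
$$
R=R'+g'^*K_{X'/\pp^2}.
$$
Restricting to a general line $\check x$ gives
$$
\deg R'=-3-K_{X'}\cdot C'_x=3m-b .
$$
Hence $b\le3m$. If $b=3m$ then $R'=0$, so every component of $R$ is contracted
by $g$ and $\ff$ is convex.

Conversely let $\ff$ be convex, take $X'=X_\ff$, and suppose that $R'\ne0$. A
component of $R'$ is an invariant line $\check p$. It is not contracted by $g'$,
since its image would be a base point. Let $u=\check x\cap\check p$ with $x$
general. At $u$, the differential $dg'$ sends the direction of $\check p$ to a
non--zero vector in the kernel of $d\varphi$. It sends the direction of
$\check x$ to a vector outside this kernel, because $g|_{\check x}$ is the
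normalization of $\overline C_x$ and $\overline C_x$ is smooth at $p$. So $g'$
is unramified at $u$, a contradiction.
\done

\pf{Proposition \ref{plane}}
Since $F^2=0$, the pencil has no base points. Put $H=\pi_*F$, so that
$\pi^*H=F+E$ and $H^2=1$. The series $|H|$ has no base point away from $\eta$,
and $\eta$ is not a base point by our choice of $\eta$. Therefore $|H|$ defines
a birational morphism
$$
\varphi:X\ra\pp^2 .
$$
It is a local isomorphism at $\eta$, because the pencil maps $E$ isomorphically
to $\pp^1$. Shrinking $U$, we regard it as an open subset of $\pp^2$. The
integral plane curve $\overline C_x=\varphi(C_x)$ has multiplicity $m$ at $x$
and degree $H\cdot C=m+F\cdot\tC\le m+1$. So its degree is exactly $m+1$.

Projection from $x$ induces an isomorphism from the normalization of $C_x$ to
$\pp(T_xX)$ which sends each branch at $x$ to its tangent direction. The inverse
of the map $y$ of Lemma \ref{diff} does the same. Two isomorphisms between
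projective lines which agree at $m\ge3$ points are equal. So, for a general line
$\ell$ through $x$, the residual point $r(x,\ell)$ of $\ell\cap\overline C_x$ is
a zero of the derivative of $s_x$ in the direction of $\ell$. The same holds for
the equation $\overline s_x$ of $\overline C_x$, since $\varphi^*\overline s_x$
is the product of $s_x$ with a section independent of $x$.

Fix a general line $\ell$ with affine coordinate $t$, and let $x$ move along it.
Then
$$
\overline s_x|_\ell=c(x)\,(t-x)^m\,(t-r(x)),\qquad c(x)\neq0,\quad r(x)\ne x .
$$
Differentiating in $x$ and setting $t=r(x)$ gives $r'(x)=0$. Thus $r(x,\ell)$
depends only on $\ell$. It defines a rational map
$g:\dual\dashrightarrow\pp^2$ with $g(\ell)\in\ell$, that is, the Gauss map of a
foliation $\ff$. A general line $\check x$ is mapped birationally onto
$\overline C_x$, so $\ff$ has degree $m$.

Factor $\varphi$ into point blow--ups and write $C=(m+1)H-\sum n_iE_i$. Each
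$n_i$ is $0$ or $1$, because $\overline C_x$ is smooth away from $x$. If some
$n_i$ were zero, the last blow--up at or over that centre would produce a
$(-1)$--curve disjoint from $C$. By minimality, then, every centre is a base
point of the family. The number of centres is $(m+1)^2-C^2=3m$. By Lemma
\ref{fol} these are all the base points, and $\ff$ is convex.
\done

\begin{lemma}
If $C$ is extremal with $m=3$ and $(X,C)$ is minimal, then $Y$ carries a pencil
as in Proposition \ref{plane}.
\label{three}
\end{lemma}

\pf{Lemma \ref{three}}
By Lemma \ref{jets}, $|K_Y+\Gamma|$ is a pencil without base points on $\Gamma$.
Its moving part $F$ therefore satisfies $F\cdot E=F\cdot\tC=1$. The Hodge index
theorem gives $F^2\le4/3$, so we must exclude $F^2=1$.

Suppose that $F^2=1$. Then $\pi_*F$ is nef with self--intersection $2$, and
$A-\pi_*F$ is effective. Since $A$ is nef, $A^2\ge2$. On the other hand
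$A^2\le(A\cdot C)^2/C^2=16/7$. Hence $A^2=2$ and $A\cdot K_X=-2$. By
Riemann--Roch $\chi(K_X+A)=1$, and $h^2(K_X+A)=h^0(-A)=0$. So there is an
effective divisor
$$
G\in|K_X+A|=|2K_X+C|,\qquad G\cdot A=0,\quad G\cdot C=1 .
$$
Let $G_0$ be the component of $G$ with $G_0\cdot C=1$. Then $A\cdot G_0=0$, so
$G_0$ imposes at most one condition on the sections of $A$, and
$h^0(A-G_0)\ge2$.

Let $B$ be a moving component of a general member of a pencil in $|A-G_0|$. Then
$B\cdot C\le(A-G_0)\cdot C=3$; in particular $B$ is not one of the $C_x$. For
each $x\in B\cap U$ the curve $C_x$ has a triple point at $x$, so it cuts out
exactly the divisor $3x$ on $B$. Infinitely many divisors $3x$ are thus linearly
equivalent on the normalization of $B$. A Jacobian has only finitely many points
of order three, so $B$ is rational. A general member of a covering family of
rational curves has $K_X\cdot B\le-2$. Hence
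$$
G\cdot B=2K_X\cdot B+C\cdot B\le-1 .
$$
This is impossible, since $G$ is effective and $B$ is nef.
\done

\pf{Theorem \ref{t}}
We first record what happens on $X_\ff$ when $\ff$ is convex of degree $m\ge2$.
By Lemma \ref{fol} the class $C=(m+1)H-E_1-\cdots-E_{3m}$ of the curves $C_x$
has $C^2=m^2-m+1$. It is big and nef. Every integral curve $B\neq C_\eta$
satisfies $C\cdot B\ge m\,\mult_\eta(B)$, whereas $C^2/m<m$. So $C_\eta$ is the
only Seshadri curve of $C$, and
\begin{equation}
\sigma(C)^2=\frac{m^2-m+1}{m^2}.
\label{val}
\end{equation}
The same argument applies after pulling back by a birational morphism.

Let $M$ be ample on $X_\ff$ and put $L_k=kC+M$, which is ample. Then
$L_k\cdot B\ge km\,\mult_\eta(B)$ for $B\ne C_\eta$, while
$L_k\cdot C/m<km$ for large $k$. So $C_\eta$ is the only Seshadri curve of $L_k$
for large $k$, and
\begin{equation}
\lim_{k\ra\infty}\sigma(L_k)^2=\frac{m^2-m+1}{m^2}.
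\label{lim}
\end{equation}

The Fermat foliation of degree $m$ is defined by the vector field
$\sum u_i^m\,\partial/\partial u_i$. It has the $3m$ invariant lines $u_i=0$ and
$u_i=\zeta u_j$, where $\zeta^{m-1}=1$. They give $3m$ distinct base points, so
the foliation is convex by Lemma \ref{fol}. For $m=3$ these points are
\begin{equation}
(1:0:0),\ (0:1:0),\ (0:0:1),\ (1:\pm1:0),\ (1:0:\pm1),\ (0:1:\pm1).
\label{b3}
\end{equation}
A curve with a triple point at $\eta$ is neither a fibre nor a tangent section,
so (\ref{lim}) proves (c).

Now let $L$ satisfy the hypothesis of the theorem, with Seshadri curve $C$, and
assume that $\sigma(L)^2\le7/9$. By Lemma \ref{red}, $C$ is extremal with
$m\ge3$. The quotient $(m^2-m+1)/m^2$ is strictly increasing for $m\ge2$ and
equals $7/9$ at $m=3$. So $m=3$, $\sigma(L)^2=7/9$, and $L$ is proportional to
$C$. This proves the inequality. By Lemma \ref{three} and Proposition
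\ref{plane}, the class $C$ is pulled back from $X_\ff$ for a convex foliation
$\ff$ of degree three. Conversely, every such pull--back gives equality by
(\ref{val}).

The pair $(X_\ff,C)$ determines $\ff$ up to projective equivalence, because
$H=K_{X_\ff}+C$ and the curves $\overline C_x$ determine $g$. Bedrouni and
Mar\'{\i}n \cite{BM2} prove that there are exactly four convex foliations of
degree three up to projective equivalence. This proves (a).

Finally, suppose that equality holds with $L$ ample. Then $C$ is ample and
$X=X_\ff$. No base point is infinitely near another, for otherwise the strict
transform of an exceptional curve would have degree at most zero against $C$. So
there are nine distinct base points $p$. For each of them $g^{-1}(p)$ meets the
general line, so $\check p$ is invariant. By \cite[Corollary 6.9]{BM1}, a
foliation of degree three with nine distinct invariant lines is projectively
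equivalent to the Fermat foliation. But a coordinate line contains four of the
points (\ref{b3}), and its strict transform has degree zero against $C$. This
contradiction proves (b).
\done

\section{Finding the pencil for higher multiplicities}

For $m\ge4$ the series $|K_Y+\Gamma|$ is no longer a pencil. By Lemma
\ref{jets} it maps $E$ and $\tC$ onto the same rational normal curve, and we
need to extend this degree two map from $\Gamma$ to the whole surface. For $m=4$
we do so by differentiating once more.

\begin{lemma}
If $C$ is extremal with $m=4$, then $Y$ carries a pencil as in Proposition
\ref{plane}.
\label{four}
\end{lemma}

\pf{Lemma \ref{four}}
Fix local coordinates $z_1,z_2$ centred at $\eta$ and a trivialization of $A$.
By Lemma \ref{jets}(a), for $x$ near $\eta$ there are unique sections of $A$ with
$$
D_{ij}=(z_i-x_i)(z_j-x_j)+O(|z-x|^3),
$$
and they depend holomorphically on $x$. Put $Q_x=D_{11}D_{22}-D_{12}^2$. Its
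term of degree four at $x$ is zero, so by Lemma \ref{jets}(b) it vanishes on
$C_x$. Hence
$$
Q_x=s_x\,t_x,\qquad t_x\in H^0(X,2K_X+C),
$$
with $t_x$ holomorphic in $x$. We will show that $t_\eta=0$.

Let $v$ be a direction at $\eta$ not tangent to $C$. A linear change of
coordinates multiplies $Q_x$ by a non--zero constant, so we may assume that
$v=(1,0)$. Let $q\in C\setminus\{\eta\}$ be the point $y(v)$. Both $s_\eta$ and
$\partial_vs$ vanish at $q$, and so does the parameter derivative $\partial_vQ$.
By Lemma \ref{jets}(b), a section of $A$ vanishing to order two at $\eta$
vanishes at $q$ exactly when its quadratic term vanishes at $v$. Thus at
$x=\eta$ we have $D_{12}(q)=D_{22}(q)=0$ and $D_{11}(q)\ne0$. Therefore
$$
(\partial_vD_{22})(q)=0 .
$$

Let $c$ be the cubic term of $D_{22}$ for $x=\eta$. The section
$\partial_vD_{22}$ vanishes to order two at $\eta$, and its quadratic term is
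$-\partial c/\partial z_1$. As it vanishes at $q$, this term vanishes at $v$, and
Euler's identity gives $c(v)=0$. But $c(v)$ is the value at $v$ of the quintic
term of $Q_\eta$. Since $v$ was general, that term is zero.

It follows that $Q_\eta$ vanishes to order at least six at $\eta$, and $t_\eta$
to order at least two. Since $(2K_X+C)\cdot C=7<2\cdot4$, the section $t_\eta$
vanishes on $C$. As $H^0(X,2K_X)=0$, we get $t_\eta=0$.

Thus $Q_\eta=0$, and $|K_Y+\Gamma|$ maps $Y$ onto a smooth conic. Its moving
part is $2F$, where $F$ is the class of a pencil without fixed components. There
are no base points on $\Gamma$, so $F\cdot E=F\cdot\tC=1$. The Hodge index
theorem gives $F^2\le1$, with equality only if $\Gamma\equiv2F$. That is
excluded by $\Gamma\cdot\tC=1$, so $F^2=0$.
\done

For large $m$ we use the following consequence of Reider's theorem \cite{R}; see
also \cite[IV.11.4]{BHPV}. Let $\Gamma$ be nef with $\Gamma^2\ge9$, and suppose
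that $|K_Y+\Gamma|$ fails to separate two distinct points. Then there is an
effective divisor $D$ through both points with $D\cdot\Gamma\le2$ or
$\Gamma\equiv3D$.

\begin{lemma}
If $C$ is extremal with $m\ge9$, then $Y$ carries a pencil as in Proposition
\ref{plane}.
\label{nine}
\end{lemma}

\pf{Lemma \ref{nine}}
Let $v\in E\setminus\tC$. By Lemma \ref{jets} the points $v$ and $y(v)$ are not
separated by $|K_Y+\Gamma|$. The case $\Gamma\equiv3D$ is excluded by
$\Gamma\cdot\tC=1$. So there is an effective divisor $D_v$ through $v$ and
$y(v)$ with $D_v\cdot\Gamma\le2$. It does not contain $E$, because
$E\cdot\Gamma=m-1>2$.

Let $F_v$ be a component of $D_v$ through $v$. It is distinct from $E$ and
$\tC$. There are uncountably many curves $F_v$ and ${\rm Pic}(Y)$ is countable.
So for some $v$ the curve $F=F_v$ belongs to a pencil without fixed components.
Since $F\cdot\Gamma\le2$, the Hodge index theorem gives $0\le F^2\le4/m$, whence
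$F^2=0$.

Suppose that $F\cdot E=2$. Then $F\cdot\tC=0$ and $(D_v-F)\cdot\Gamma=0$. Both
components of $\Gamma$ have positive degree against $\Gamma$, so $D_v-F$ is
disjoint from $\Gamma$. Then $D_v$ misses $y(v)\in\tC$, a contradiction. Hence
$F\cdot E=1$ and $F\cdot\tC\le1$.
\done

\pf{Theorem \ref{main}}
For (a), Lemma \ref{fol} gives $C_\eta^2=(m+1)^2-3m=m^2-m+1$, and the Fermat
foliations provide an example for every $m\ge2$. For (b), contract
$(-1)$--curves disjoint from $C$ until the pair is minimal. Lemma \ref{three},
\ref{four} or \ref{nine} provides the pencil, and Proposition \ref{plane}
applies.
\done

\pf{Corollary \ref{cor}}
We have $21/25<7/8$, and $(m^2-m+1)/m^2\ge21/25$ for $m\ge5$. By Lemma
\ref{red}, a Seshadri curve is therefore a fibre, a tangent section, or extremal
of multiplicity three or four. In the last case apply Theorem \ref{main}(b).
\done

The failure of ampleness in Theorem \ref{t}(b) is special to $m=3$. The Hesse
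pencil of cubics defines a foliation $\ff$ of degree four with twelve invariant
lines, no five of them concurrent. On $X_\ff$ the class
$C=5H-E_1-\cdots-E_{12}$ is therefore positive on the $E_i$ and on the strict
transforms of lines. Let $G\subset\pp^2$ be any other integral curve. For
general $q\in G$ the line $\check q$ avoids the singular points of $\ff$, so $q$
lies in the image of $g$. Some curve in $\dual$ thus dominates $G$, and a
general line $\check x$ meets it at a general point. Hence $C_x$ meets the
strict transform of $G$. By the Nakai--Moishezon criterion $C$ is ample, and
$\sigma(C)^2=13/16$ by (\ref{val}). This surface, and the Fermat examples with
$m=4,5,6$, lie in the range $\sigma^2<7/8$ of \cite[Theorem 7.6]{primer} and
should be added to the list given there.

To describe that whole range one would need Theorem \ref{main}(b) for $m=5$ and
$m=6$. Proposition \ref{plane} holds for every $m\ge3$, so for $5\le m\le8$ the
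only step we lack is the existence of the pencil.

\end{document}
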